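\documentclass[12pt]{article}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large \bf \boldmath MASS OF THE MISSING EXCITED $\Omega_b$}
\bigskip

\begin{center}
ABSTRACT
\end{center}
\begin{quote}
LHCb has seen four of the five states expected for a $b$ quark and a spin-1
$ss$ diquark in a $P$ wave. The fifth is often taken to be a $J^P=1/2^-$ state
too wide to be seen, while a recent model calculation binds it below
$\Xi_b\bar K$ threshold. We couple the five levels of Karliner and Rosner to
their $S$-wave kaon channels, allowing any strength and any form factor. The
level shifts are in the ratio $3:2:0$, so their short-distance part cancels in
the interval rule. This yields an exact sum rule, in which the four observed
masses determine a harmonic mean of the mass distribution of the missing
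state. For observed spins $1/2,3/2,3/2,5/2$ and moderate mixing, the state
lies above 6173 MeV whatever the coupling. It is bound if its lowest-order
width, rescaled by phase space to 6316 MeV, is at least 140 MeV between
threshold and 6350 MeV. A similar result holds for every order of these spins.
The widths usually quoted thus imply a narrow state between 6173 and 6286 MeV,
to be sought in $\Omega_b^{(*)}\gamma$.
\end{quote}
\smallskip

\leftline{PACS codes: 12.39.Jh, 13.30.Eg, 14.20.Mr}

\section{Introduction \label{sec:intro}}

The four narrow peaks found by LHCb in the $\Xi_b^0K^-$ spectrum \cite{LHCb}
are listed in Table \ref{tab:data}. The two lowest have global significance
below $3\sigma$. Karliner and Rosner \cite{KR} identified the peaks with four
of the five $P$-wave levels of a $b$ quark and an $ss$ diquark. They favored a
missing $5/2^-$ state between 6355 and 6407 MeV. They also considered a
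missing $1/2^-$ state at 6315 MeV, hidden by a width estimated at 126 MeV
\cite{Xiao}, 871 MeV \cite{Liang}, or over 1 GeV \cite{Chen}.

Such widths far exceed the 30 MeV available for the decay, so the coupling to
$\Xi_b\bar K$ cannot be left out of the mass formula. Zhang {\it et al.}\
\cite{Zhang} included it and found a bound state at 6255 MeV. Their number
rests on a particular potential, pair-creation strength, and set of oscillator
wave functions. We ask what follows without these choices.

\begin{table}
\caption{LHCb masses and 95\% confidence level width limits \cite{LHCb}, in
MeV. The last column is the assignment used up to Sec.\ \ref{sec:alt}.
\label{tab:data}}
\begin{center}
\begin{tabular}{c c c c} \hline\hline
State & Mass & Width & $J^P$ \\ \hline
$\Omega_b(6316)$ & $M_1=6315.64$ & $<4.2$ & $1/2^-$ \\
$\Omega_b(6330)$ & $M_2=6330.30$ & $<4.7$ & $3/2^-$ \\
$\Omega_b(6340)$ & $M_3=6339.71$ & $<1.8$ & $3/2^-$ \\
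$\Omega_b(6350)$ & $M_4=6349.88$ & $<3.2$ & $5/2^-$ \\ \hline\hline
\end{tabular}
\end{center}
\end{table}

\begin{itemize}
\item[(a)] {\it Do the four masses constrain a strongly coupled fifth state?}
Yes. They fix one moment of its mass distribution, Eq.\ (\ref{eq:sum}), to all
orders in the coupling and the mixing.

\item[(b)] {\it How light can it be?} It lies above 6173 MeV, however strong
the coupling.

\item[(c)] {\it Can it simply be too wide to see?} A very large width forces a
bound state. If there is no bound state, at least 39\% of the strength of the
missing level lies between threshold and 6400 MeV.

\item[(d)] {\it Does this depend on the order of the observed spins?} Only
weakly. A bound state between 6168 and 6286 MeV follows for every order, with
260 MeV in place of the 140 MeV quoted in the abstract.
\end{itemize}

These are exact statements about a class of Hamiltonians that extends that of
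Ref.\ \cite{KR} by one arbitrary positive function. They are not theorems of
QCD, and we assume rather than derive that the missing state has $J=1/2$.

We define the Hamiltonians in Sec.\ \ref{sec:PW} and derive the sum rule in
Sec.\ \ref{sec:sd}. Bounds on the fifth state are obtained in Sec.\
\ref{sec:bounds} and compared with earlier predictions in Sec.\ \ref{sec:eval}.
Section \ref{sec:alt} treats other assignments and corrections, and Sec.\
\ref{sec:concl} concludes. All energies are in MeV.

\section{\boldmath $P$-wave $b(ss)$ system and its kaon channels \label{sec:PW}}

Let $j=0,1,2$ be the sum of the diquark spin ${\bf S}_{ss}$ and the orbital
angular momentum ${\bf L}$. The spin-dependent potential of Refs.\
\cite{KR,KR17} has two spin-orbit coefficients $a_1,a_2$, a tensor coefficient
$b$, and a hyperfine coefficient $c$. With $\overline M$ the spin-averaged
mass, its diagonal elements in the $(J,j)$ basis are
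\begin{align}
(1/2,0):\quad D_0&=\overline M-2a_1~,\nonumber\\
(1/2,1):\quad D_1&=\overline M-a_1-\tfrac12(a_2+c)-b~,\nonumber\\
(3/2,1):\quad D_2&=\overline M-a_1+\tfrac14(a_2+c)+\tfrac12 b~,\\
(3/2,2):\quad D_3&=\overline M+a_1-\tfrac34(a_2+c)+\tfrac3{10}b~,\nonumber\\
(5/2,2):\quad D_4&=\overline M+a_1+\tfrac12(a_2+c)-\tfrac15 b~.\nonumber
\end{align}
They obey the interval rule \cite{KR}
\beq \label{eq:int}
D_0=\tfrac12D_1+D_2-\tfrac15D_3-\tfrac3{10}D_4~.
\eeq
The off-diagonal elements for $J=1/2$ and $J=3/2$ are, respectively,
\beq
V=(a_2-c+b)/\sqrt2~,\qquad
W=\sqrt5\left[\tfrac14(a_2-c)-\tfrac15b\right]~.
\eeq
We keep both to all orders.

Emission of an $S$-wave kaon conserves $j$. Hence $(1/2,0)$ couples to
$\Xi_b\bar K$, $(1/2,1)$ to $\Xi_b'\bar K$, and $(3/2,1)$ to $\Xi_b^*\bar K$.
The $j=2$ states have no such coupling. We neglect the $D$-wave widths, which
Table \ref{tab:data} shows to be small.

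To relate the three couplings, we assume that a single $s$ quark emits the
kaon and that $\Xi_b$, $\Xi_b'$, and $\Xi_b^*$ have the same orbital wave
function. Label the $P$-wave orbitals $|i\rangle$ by a Cartesian index.
Rotational invariance makes the amplitude for quark 1 a function of the kaon
momentum times $A=\sum_i\sigma_{1i}\langle i|$. The two quarks lead to
orthogonal flavor states and contribute equally. Using
$(L_k)_{il}=-i\epsilon_{kil}$, we have
\beq \label{eq:320}
A^\dagger A=\sum_{i,l}\sigma_{1i}\sigma_{1l}|i\rangle\langle l|
=1-\boldsymbol\sigma_1\cdot{\bf L}~\to~1-{\bf S}_{ss}\cdot{\bf L}
=3,~2,~0\quad(j=0,1,2)~,
\eeq
where the arrow denotes restriction to diquark spin 1. These ratios are the
known quark-model ones \cite{PY}.

Let $\Gamma(E)\ge0$ be the lowest-order width for a $j=0$ state of mass $E$.
It vanishes below the $\Xi_b^0K^-$ threshold $T=6285.6$, and includes
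$\Xi_b^-\bar K^0$ above $T'=6294.6$ \cite{PDG}. Define
\beq
S(z)=\frac1{2\pi}\int_T^\infty\frac{\Gamma(E)\,dE}{E-z}~.
\eeq
We require only that $\Gamma$ be nonzero, that the integral converge, and that
its principal value exist at $M_1$. For $z<T$, $S$ is increasing and convex.

Eliminating the continua, as in the Friedrichs--Lee model \cite{FL}, replaces
the first three diagonal elements of $H-z$ by
\beq \label{eq:phi}
\phi_0(z)=D_0-z-S(z)~,\qquad
\phi_i(z)=D_i-z-\tfrac23S(z-\Delta_i)\quad(i=1,2)~.
\eeq
Here $\Delta_1=M(\Xi_b^{\prime-})-M(\Xi_b^-)=138.1$ and
$\Delta_2=M(\Xi_b^{*-})-M(\Xi_b^-)=158.7$ \cite{PDG}. Below its threshold,
each $\phi$ is real and has slope at most $-1$. We use central values
throughout. Experimental errors, and differences between the isospin
splittings of the three baryons, amount to 1--2 MeV.

\section{Spin-dependence of masses \label{sec:sd}}

We now express $D_1,\dots,D_4$ through the observed masses. For $J=5/2$,
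$D_4=M_4$.

For $J=3/2$, both $M_2$ and $M_3$ solve $\phi_2(z)(D_3-z)=W^2$, in which both
factors decrease with $z$. If $W\ne0$, the two factors have the same sign at a
solution. Their product is strictly monotonic where both are positive, and
again where both are negative. So both are positive at $M_2$ and negative at
$M_3$. Calling the zero of $\phi_2$ $m_2$, we find
\beq \label{eq:32}
D_2=m_2+\tfrac23S(m_2-\Delta_2)~,\qquad M_2\le m_2\le M_3~,\qquad
M_2\le D_3\le M_3~.
\eeq
This also holds for $W=0$, when $m_2$ and $D_3$ are the two masses.

For $J=1/2$, the inverse propagator of the $j=1$ state is
$\phi_1(E)-V^2/\phi_0(E+i0)$. As usual, the mass of the peak is a zero of its
real part. Thus
\beq \label{eq:12}
D_1=M_1+\delta+\tfrac23S(M_1-\Delta_1)~,\qquad
\delta=V^2\,{\rm Re}\,\frac1{\phi_0(M_1+i0)}~.
\eeq
Since ${\rm Im}\,\phi_0=-\Gamma/2$ and $|x|/(x^2+\Gamma^2/4)\le1/\Gamma$,
\beq \label{eq:delta}
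|\delta|\le V^2/\Gamma(M_1)~.
\eeq

We assume moderate mixing, in the sense that
\beq \label{eq:hyp}
|V|\le15~,\qquad |V/\phi_0(M_1+i0)|\le1~.
\eeq
The favored fit of Ref.\ \cite{KR} has $V=7.3$, its alternative has $V=10.5$
for $c=0$, and Ref.\ \cite{Zhang} finds 5. The second condition says that the
$j=0$ amplitude in the peak does not exceed the $j=1$ amplitude. It follows
from the first whenever $\Gamma(M_1)\ge30$. Together they give
$|\delta|\le15$.

Insert Eqs.\ (\ref{eq:32}) and (\ref{eq:12}) into the interval rule
(\ref{eq:int}). The result is $D_0=m+S(E_*)$, where $m$ and $E_*$ are defined
by
\begin{align}
m&=\tfrac12(M_1+\delta)+m_2-\tfrac15D_3-\tfrac3{10}M_4~,\label{eq:m}\\
S(E_*)&=\tfrac13S(M_1-\Delta_1)+\tfrac23S(m_2-\Delta_2)~.\label{eq:Es}
\end{align}
The weights in Eq.\ (\ref{eq:Es}) add up to one, as a consequence of the ratio
$3:2:0$. Since $S$ is increasing, $E_*$ exists, is unique, and lies between
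the two arguments on the right. Since $S$ is convex, $E_*$ is at least their
weighted mean. With $M_1-\Delta_1=6177.5$ and
$6171.6\le m_2-\Delta_2\le6181.0$, we obtain for every $\Gamma(E)$
\beq \label{eq:ranges}
6173.5\le E_*\le6181.0~,\qquad 6315.2\le m-\delta/2\le6326.5~.
\eeq

The $j=0$ element now reads
\beq \label{eq:sub}
\phi_0(z)=m-z-[S(z)-S(E_*)]
=m-z-\frac{z-E_*}{2\pi}\int_T^\infty\frac{\Gamma(E)\,dE}{(E-z)(E-E_*)}~.
\eeq
All parameters of the potential have dropped out of $\phi_0$, except through
the bounded quantities $m$ and $E_*$. The integral has acquired a subtraction,
and converges even for a pointlike coupling $\Gamma\propto\sqrt{E-T}$. A
constant added to $S$ would merely redefine $\overline M$ and $a_1$.

Let $d\mu(E)$ be the spectral measure of the uncoupled state
$|0\rangle=|J=1/2,j=0\rangle$. It has total weight one, and describes how this
state is shared among bound states and the continuum. Inverting the $J=1/2$
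matrix gives
\beq \label{eq:res}
\int\frac{d\mu(E)}{E-z}=\langle0|(H-z)^{-1}|0\rangle=\frac1{\Phi(z)}~,\qquad
\Phi(z)=\phi_0(z)-\frac{V^2}{\phi_1(z)}~.
\eeq
From $\phi_1(M_1)=\delta$ and the slope of $\phi_1$,
\beq \label{eq:p1}
\phi_1(z)\ge M_1+\delta-z\ge6300.6-z>0\qquad(z\le T)~.
\eeq
Therefore $\Phi$ decreases strictly below $T$, and the $J=1/2$ bound states
are its zeros. There is at most one, whose mass we call $M_B$.

At $z=E_*$ the integral in Eq.\ (\ref{eq:sub}) drops out. We arrive at the sum
rule
\beq \label{eq:sum}
\boxed{\int\frac{d\mu(E)}{E-E_*}=\frac1{\tilde m-E_*}}~,\qquad
\tilde m=m-\frac{V^2}{\phi_1(E_*)}~.
\eeq
The last term is at most $225/119.6<1.9$, so
\beq \label{eq:mt}
6305.8\le\tilde m\le6334.0~.
\eeq
If $\Gamma(M_1)\ge100$, Eq.\ (\ref{eq:delta}) narrows this to
$6312\le\tilde m\le6328$.

The value 6315.2 in Eq.\ (\ref{eq:ranges}) is the mass assigned to the wide
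state in Ref.\ \cite{KR}. At strong coupling it need not be the position of a
peak. It survives as a harmonic mean of the mass distribution, measured from
$E_*$.

\section{Bounds on the fifth state \label{sec:bounds}}

{\it Lowest possible mass.} Equations (\ref{eq:ranges}) and (\ref{eq:mt}) give
$\Phi(E_*)=\tilde m-E_*>0$. As $\Phi$ is decreasing, it has no zero at or
below $E_*$. The entire $J=1/2$ spectrum lies above $E_*$, and in particular
\beq \label{eq:floor}
M_B>6173.5~.
\eeq

We used no relation between $V$, $W$, and the $D_i$. Without one, this bound
cannot be improved beyond rounding. Take $V=W=0$ and $m_2=M_2$, and
concentrate $\Gamma$ at very high energy, so that $S$ becomes linear with
slope $N$. Then $E_*=6173.6$, and $M_B=(m+NE_*)/(1+N)$ tends to $E_*$ as
$N\to\infty$.

\medskip
{\it Composition.} The integrand in Eq.\ (\ref{eq:sum}) is now known to be
positive. Keeping only the bound state, of weight $Z=\mu(\{M_B\})$, we get
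\beq \label{eq:Z}
Z\le\frac{M_B-E_*}{\tilde m-E_*}\le\frac{M_B-6173.5}{132.3}~.
\eeq
A more deeply bound state must therefore contain less of the three-quark
$j=0$ configuration.

\medskip
{\it If there is no bound state.} In this case $\mu$ is supported above $T$.
Let $f$ be its weight between $T$ and some $E_1>\tilde m$. The left side of
Eq.\ (\ref{eq:sum}) is at most $f/(T-E_*)+(1-f)/(E_1-E_*)$, so
\beq \label{eq:f}
f\ge\frac{T-E_*}{\tilde m-E_*}\cdot\frac{E_1-\tilde m}{E_1-T}~.
\eeq
The least favorable values are $E_*=6181.0$ and $\tilde m=6334.0$. For
$E_1=6400$ they give $f\ge0.39$. By contrast, a Breit--Wigner distribution of
width 871 MeV has at most 9\% of its weight in an interval of this size.

\medskip
{\it Condition for binding.} If $S(z)-S(E_*)>m-z$ for some $z$ with
$E_*<z\le T$, then $\Phi(z)\le\phi_0(z)<0$. Hence a bound state exists and
$M_B<z$. (At $z=T$ one takes the limit from below.) The integrand in Eq.\
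(\ref{eq:sub}) is positive, so it is enough to know $\Gamma$ in a limited
range.

Write the $S$-wave phase space as
\beq
w(E)=\left[\sqrt{E-T}+\sqrt{E-T'}\,\right]/10.06~,
\eeq
with the second root omitted below $T'$. It is normalized to $w(M_1)\simeq1$.
Suppose that
\beq \label{eq:Gm}
\Gamma(E)\ge\Gamma_-\,w(E)\qquad\hbox{for}\quad T\le E\le6350~.
\eeq
Nothing is assumed about higher energies. For $X=T$ or $T'$,
\begin{gather}
\int_X^{6350}\frac{\sqrt{E-X}}{E-z}\,dE=2\sqrt{6350-X}-2I_X(z)~,\nonumber\\
I_X(z)=\sqrt{X-z}\,\arctan\sqrt{\frac{6350-X}{X-z}}~.
\end{gather}
Using $E_*\le6181.0$, we find $S(z)-S(E_*)\ge c_-(z)\Gamma_-$, where
\beq \label{eq:cm}
c_-(z)=\frac1{10.06\,\pi}\sum_{X=T,T'}\left[I_X(6181.0)-I_X(z)\right]~.
\eeq
Equations (\ref{eq:delta}) and (\ref{eq:ranges}) give
$m\le6326.5+113/\Gamma_-$. Consequently
\beq \label{eq:up}
c_-(z)\,\Gamma_->6326.5+113/\Gamma_--z\quad\Longrightarrow\quad M_B<z~.
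\eeq
At threshold, $\sum_XI_X(6181.0)=13.302$ and $\sum_XI_X(T)=3.563$, so
$c_-(T)=0.308$. Thus {\it $\Gamma_-\ge140$ guarantees a bound state}.

\medskip
{\it Limit on the binding.} Suppose instead that $\Gamma(E)\le\Gamma_+w(E)$ at
all energies. The same integral, extended to infinity, gives
$S(z)-S(E_*)\le c_+(z)\Gamma_+$ for $E_*\le z\le T$, with
\beq
c_+(z)=\frac1{20.12}\sum_{X=T,T'}\left[\sqrt{X-6173.5}-\sqrt{X-z}\,\right]~.
\eeq
With $m\ge6307.7$ and Eq.\ (\ref{eq:p1}), $\Phi(z)$ is positive if
\beq \label{eq:low}
c_+(z)\,\Gamma_+<6307.7-z-\frac{225}{6300.6-z}~.
\eeq
There is then no level at or below $z$. Table \ref{tab:bounds} gives numerical
values for both conditions.

\begin{table}
\caption{Sufficient conditions on the coupling, from Eqs.\ (\ref{eq:up}) and
(\ref{eq:low}). Energies are in MeV; $c_-$ is rounded down and $c_+$ up.
\label{tab:bounds}}
\begin{center}
\begin{tabular}{c c c c c} \hline\hline
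$z$ & $c_-(z)$ & $M_B<z$ if & $c_+(z)$ & No level below $z$ if \\ \hline
6285.6 & 0.308 & $\Gamma_-\ge140$  & --    & -- \\
6275   & 0.153 & $\Gamma_-\ge340$  & 0.692 & $\Gamma_+\le34$ \\
6260   & 0.091 & $\Gamma_-\ge740$  & 0.530 & $\Gamma_+\le79$ \\
6240   & 0.050 & $\Gamma_-\ge1750$ & 0.371 & $\Gamma_+\le170$ \\
6220   & --    & --                & 0.242 & $\Gamma_+\le350$ \\
6190   & --    & --                & 0.079 & $\Gamma_+\le1450$ \\ \hline\hline
\end{tabular}
\end{center}
\end{table}

\section{Evaluation of earlier predictions \label{sec:eval}}

\begin{itemize}
\item[(a)] Ref.\ \cite{Liang} gives $\Gamma=871$, 1057, 1146, and 1224 at the
four observed masses. The corresponding values of $\Gamma/w$ are about 870,
840, 820, and 797. If this slow monotonic variation extends to the other
energies, one may take $\Gamma_-=790$ and $\Gamma_+=1450$. Table
\ref{tab:bounds} then gives
\beq
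6190<M_B<6260~.
\eeq
This coupling describes a narrow bound state, rather than a wide resonance at
6315. The width above 1 GeV of Ref.\ \cite{Chen} likewise implies binding for
any slowly varying form factor.

\item[(b)] The 126 MeV of Ref.\ \cite{Xiao} falls a little short of our
criterion, which allows for any $J=3/2$ mixing. If $W=0$ and $\Omega_b(6330)$
has $j=1$, then $m-\delta/2=6315.2$, and $\Gamma_-=105$ suffices.

\item[(c)] The closest earlier work is Ref.\ \cite{Zhang}, which follows the
treatment of $\Omega_c$ in Ref.\ \cite{Luo}. The idea that this state is bound
is due to those authors, and the mechanism is familiar from
$D_{s0}^*(2317)$ \cite{vBR}. Ref.\ \cite{Zhang} finds $M_B=6255$ with
$Z=0.50$. These values are consistent with Eq.\ (\ref{eq:floor}) and with
Eq.\ (\ref{eq:Z}), which gives $Z\le0.62$. Our bounds replace the calculated
uncoupled masses by measured ones and hold for all form factors.
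\end{itemize}

Cancellations among hadronic loops were studied in Ref.\ \cite{BS}, and
subtracted dispersion relations for mass shifts in Ref.\ \cite{PW}. In the
present case the subtraction point and constant are both supplied by the
narrow partners of the missing state. We are not aware of an earlier form of
Eq.\ (\ref{eq:sum}) or of the bounds that follow from it.

\section{Alternative interpretations \label{sec:alt}}

{\it Other orders of the spins.} Sections \ref{sec:sd} and \ref{sec:bounds}
apply to any distribution of the spins $1/2,3/2,3/2,5/2$ among the four peaks,
after relabeling the masses. Taking extremes in Eqs.\ (\ref{eq:m}) and
(\ref{eq:Es}) over all distributions gives
\beq
6307.8\le m-\delta/2\le6359.0~,\qquad 6168.6\le E_*\le6211.8~.
\eeq
With 6211.8 in place of 6181.0 in Eq.\ (\ref{eq:cm}), $c_-(T)=0.288$.

Let $\Gamma_-\ge260$, and relax the mixing assumption to $|V|\le25$. Then
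$|\delta|<2.5$ by Eq.\ (\ref{eq:delta}), and $\phi_1$ is again positive below
$T$. Binding follows from $0.288\times260=74.9>6360.3-T$. Also,
$\Phi(E_*)\ge6306.5-6211.8-625/101>0$. Hence
\beq
6168<M_B<6285.6
\eeq
for every such assignment.

\medskip
{\it Other missing states.} The assignment favored in Ref.\ \cite{KR} has two
narrow $J=1/2$ peaks. It needs a far smaller coupling to $\Xi_b\bar K$ than
those of Refs.\ \cite{Xiao,Liang,Chen}, as do some of the $L$--$S$ calculations
reviewed there. LHCb has rejected the analogous order $1/2,1/2,3/2,3/2$ for
the $\Omega_c$ states at $3.5\sigma$ \cite{LHCb21}. Our argument does not by
itself exclude this order for $\Omega_b$. Nor does it cover assignments with
an internally excited diquark, such as that of Ref.\ \cite{SR}.

\medskip
{\it Corrections to the interval rule.} Any shift of the form
$x+y\,{\bf L}\cdot{\bf S}_{ss}$ is already included. Other effects, such as a
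tensor force between the $s$ quarks or $\Omega_b^{(*)}\eta$ loops, can add a
term $t$ to the right side of Eq.\ (\ref{eq:int}). This replaces $m$ by $m+t$
in our formulas. For the assignment of Table \ref{tab:data}, the lower bound
(\ref{eq:floor}) survives for $t>-124$. For $\Gamma_-=790$, binding survives
for $t<200$.

A $j=1$ strength larger than in Eq.\ (\ref{eq:320}) by a factor $1+\xi$ gives
$t=\xi S(E_*)$. The $j=1$ shifts of 31 and 35 MeV in Ref.\ \cite{Zhang}
correspond to $S(E_*)\simeq50$, so that $\xi=0.2$ would give $t\simeq10$. For
a stronger coupling $t$ could be larger. We have no bound on it, and it is the
main theoretical uncertainty in Table \ref{tab:bounds}.

\section{Conclusions \label{sec:concl}}

We have extended the mass formula for the five $P$-wave $\Omega_b$ levels to an
arbitrary $S$-wave kaon coupling. The ratio $3:2:0$ turns the interval rule
into the exact sum rule (\ref{eq:sum}). For the assignment of Table
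\ref{tab:data} and moderate mixing, two possibilities remain. Either the fifth
state is bound, with a mass between 6173 and 6286 MeV, or at least 39\% of its
strength lies between threshold and 6400 MeV. A coupling with
$\Gamma_-\ge140$ MeV selects the first.

The bound state should decay by electric dipole radiation to $\Omega_b$ and
$\Omega_b^*$. The photon in $\Omega_b\gamma$ would have an energy between 126
and 235 MeV. The isospin-violating modes $\Omega_b^{(*)}\pi^0$ are further
suppressed for $j=0$, because angular momentum requires a $P$ wave for the
light degrees of freedom while parity forbids it. A $1/2^-$ state well below
6173 MeV would show that the interval rule, or the single-quark picture of
kaon emission, is badly violated.

\end{document}
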